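\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\g}{g(\xi^{N},c)}
\newcommand{\GUE}{\mathrm{GUE}}

\newtheorem{tthm}{Theorem}
\newtheorem{prop}{Proposition}[section]

\begin{document}

\title{Limit profiles of ASEP via a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Henriquez Bernal and Nejjar showed that the cutoff profile of the asymmetric
simple exclusion process (ASEP) on a segment can be read off from a KPZ-type
limit theorem on $\Z$. We give a short, self-contained proof of their theorem.
The estimates come from one identity: an update replaces the exponential of the
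height function, in mean, by an average of its two neighbouring values. We need
no censoring inequality and no hitting time estimates, and the error terms are
uniform in time and in the length of the segment.
\end{abstract}

\section{Introduction}

We consider the asymmetric simple exclusion process (ASEP) on
$[1;b]=\{1,\ldots,b\}$ with closed ends. A state is a configuration
$\xi\in\{0,1\}^{[1;b]}$ with $k\geq1$ particles (ones) and $m=b-k\geq1$ holes
(zeros). A particle swaps with an adjacent hole on its right at rate
$p\in(1/2,1]$, and with an adjacent hole on its left at rate $q=1-p$. Let $\pi$
be the invariant law and $\xi_t$ the process started from $\xi$. Our subject is
the total variation distance
\[
 d_{\xi}(t)=\max_{S}|\Pb(\xi_t\in S)-\pi(S)|,
\]
which is nonincreasing in $t$.

For the worst initial configuration, the limit profile of $d_\xi$ was found by
Bufetov and Nejjar \cite{BN22}. For a given one, Henriquez Bernal and Nejjar
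\cite{HN25} reduced the problem to ASEP on $\Z$, as follows. Write $\LL(\xi)$ for
the position of the leftmost particle and $\RR(\xi)$ for that of the rightmost
hole. An \emph{extension} of $\xi$ is any $\eta\in\{0,1\}^{\Z}$ that agrees with
$\xi$ on $[1;b]$. In ASEP on $\Z$ started from $\eta$, number the particles
$X_i(t)$ from right to left and the holes $H_i(t)$ from left to right, so that
\[
 X_k(0)=\LL(\xi),\qquad H_m(0)=\RR(\xi).
\]
A label that runs off the left or right end of its list is placed at $-\infty$ or
$+\infty$, respectively. For a sequence $\xi^N$ of configurations and numbers
$D(\xi^N)>0$, put
\begin{equation}\label{g}
 \g=\frac{D(\xi^N)N+cN^{1/3}}{p-q},\qquad c\in\R.
\end{equation}

\begin{tthm}[Theorem 5 of \cite{HN25}]\label{main}
Let $\xi^N\in\{0,1\}^{[1;b_N]}$ have $k_N$ particles, and let $F$ be a continuous
distribution function. Suppose that the $\xi^N$ have extensions such that, for
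$\delta,\kappa\in(0,1/3)$, $j\in\{-N^\delta,0,N^\delta\}$ and $c\in\R$,
\begin{align}
 \lim_{N\to\infty}\Pb\big(X_{k_N+j}(\g)\leq b_N-k_N-N^\kappa\big)&=1-F(c),
 \label{particles}\\
 \lim_{N\to\infty}\Pb\big(H_{b_N-k_N+j}(\g)\geq b_N-k_N+N^\kappa\big)&=1-F(c).
 \label{holes}
\end{align}
Then $\lim_{N\to\infty}d_{\xi^N}(\g)=1-F(c)$ for every $c\in\R$.
\end{tthm}

Here $N^\delta$ is rounded to an integer. In \cite[Section 3]{HN25} the
assumptions are verified for flat, half-flat and step initial data, for all
$\delta$ and $\kappa$.

The proof in \cite{HN25} also draws on \eqref{particles} and \eqref{holes} for
arbitrary exponents. In particular, the proof of Theorem 12 there shifts labels by
$N^\kappa$, that is, it takes $\delta=\kappa$. We assume less: \emph{one pair with
$\kappa\leq\delta$ suffices}, and there is no condition on $b_N$, $k_N$ or
$D(\xi^N)$. In this generality the range $\kappa\leq\delta$ is exact. If the
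assumptions are made only for a single pair with $\delta<\kappa$, the statement is
false, as we show in Appendix \ref{app}. The appendix plays no part in the proof.

\subsection{Main comparison theorem}

We deduce Theorem \ref{main} from two inequalities for a fixed segment. Given a
time $t\geq0$ and an integer $r\geq1$, define for $j\in\Z$ the events
\begin{equation}\label{AB}
 A_j=\{X_{k+j}(t)>m-r\},\qquad B_j=\{H_{m+j}(t)<m+r\}.
\end{equation}

\begin{tthm}\label{comparison}
There is a constant $C$, depending only on $p$, such that for every segment, every
configuration $\xi$ on it, every extension $\eta$, all $t\geq0$ and all integers
$\ell,r\geq1$,
\begin{align}
 d_\xi(t)&\geq 1-\Pb(A_{-\ell})-Ce^{-\ell/C},\label{lower}\\
 d_\xi(t+Cr)&\leq 1-\Pb(A_\ell\cap B_\ell)+Ce^{-\ell/C}+Ce^{-r/C}.\label{upper}
\end{align}
\end{tthm}

For $p<1$, we prove \eqref{lower} in Section \ref{seclower} and \eqref{upper} in
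Sections \ref{secovertake} and \ref{secupper}. The case $p=1$ is treated in
Section \ref{sectasep}.

\subsection{Related literature}

The mixing time of ASEP was shown to be of linear order in \cite{BBHM}, and cutoff
was proved in \cite{LL19}. The profile in \cite{BN22} was obtained through Hecke
algebras, which were later used for the biased card shuffle \cite{Z22} and for
ASEP with one open boundary \cite{HS23}. Limit theorems such as \eqref{particles}
are available for many initial data by \cite{ACH24}.

The only earlier proof of Theorem \ref{main} that we know of is in Sections 4--6
of \cite{HN25}. Its lower bound passes through four auxiliary processes. Its upper
bound combines two overtaking estimates, derived from the censoring inequality,
with hitting time bounds from \cite{BBHM,BN22}. Both parts control particles over
the whole time interval $[0,\g]$. The proof below uses one auxiliary process and
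first moments at a fixed time, and it quotes no estimates.

Several ingredients are known. The exponential of the height function is
G\"artner's discrete Hopf--Cole transform \cite{G88}. It was used in
\cite{LL19,LP16} to find the spectral gap, and \eqref{mean} below appears in
\cite[Section 3]{LP16}. The step from \eqref{mean} to \eqref{kato} is the argument
of Crandall and Tartar \cite{CT80} for order preserving maps. Proposition
\ref{relax} is the exponential metric contraction of \cite{GPR09}; see also
\cite{W04,LP16,LL19}. The plan of first confining $\LL$ and $\RR$ and then waiting
a short time follows \cite{LL19,BN22}. From \cite{HN25} we take the truncated
extension $\hat\eta$ and the idea of comparing its leftmost particle with
$X_{k+\ell}$. Treating the larger of two coupled processes as an environment for
the discrepancies is familiar from \cite{BBHM,BS09}, and a related overtaking
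bound is \cite[Theorem 1.6]{DH24}. What we add is that a maximum principle for
differences of Hopf--Cole transforms gives both the comparison of the segment with
$\Z$ and the overtaking bound.

\section{Preliminaries}

\subsection{Basic coupling and height functions}

Give each edge $(x,x+1)$ of $\Z$ an independent Poisson clock of rate $1$. When it
rings (a \emph{ring at $x$}), toss an independent coin that shows heads with
probability $p$. Put the two occupation variables of the edge in increasing order
on heads, and in decreasing order on tails. A process on $[1;b]$ uses only the
rings at $1,\ldots,b-1$. All processes are run with the same clocks and coins.
This is the basic coupling. Since sorting is monotone, it preserves the sitewise
order of configurations on $\Z$.

Almost surely, the edges that do not ring during $[0,t]$ cut $\Z$ into finite
blocks, each with finitely many rings. We may therefore argue by induction over
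the rings in chronological order.

A \emph{height function} is an integer valued function with increments in
$\{0,1\}$. For a process $\eta_t$, define $h^\eta_t$ by $h^\eta_0(0)=0$ and
$h^\eta_t(x)-h^\eta_t(x-1)=\eta_t(x)$, with the rule that a ring at $x$ changes
only the value at $x$. The new value is
\begin{equation}\label{update}
 h'(x)=\begin{cases}
 \max\{h(x-1),\,h(x+1)-1\}&\text{on heads},\\
 \min\{h(x-1)+1,\,h(x+1)\}&\text{on tails},
 \end{cases}
\end{equation}
which is nondecreasing in $h$. On the segment, $h^\xi_t(x)$ is defined for
$x\in[0;b]$ and counts the particles in $[1;x]$. Thus $h^\xi_t(0)=0$ and
$h^\xi_t(b)=k$ at all times.

Let $\eta$ extend $\xi$. At time $0$ the function $h^\eta_t$ steps from $-j$ to
$1-j$ at the site $X_{k+j}(t)$, and $x-h^\eta_t(x)$ steps from $m+j-1$ to $m+j$ at
the site $H_{m+j}(t)$. Each jump preserves these two facts. Hence
\begin{equation}\label{ABh}
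 A_j=\{h^\eta_t(m-r)\leq-j\},\qquad B_j=\{h^\eta_t(m+r-1)\leq r-1-j\}.
\end{equation}

\subsection{Maximum principle}

For $p<1$, put $\lambda=p/q>1$ and $Z=\lambda^{h}$. Indices and accents on $Z$
refer to the corresponding height function.

\begin{prop}\label{step}
Update two height functions $h,\tilde h$ at $x$ with the same coin, and let
$U=(Z-\tilde Z)^+$. With primes denoting the updated values,
\begin{align}
 \E Z'(x)&=pZ(x-1)+qZ(x+1),\label{mean}\\
 \E U'(x)&\leq pU(x-1)+qU(x+1).\label{kato}
\end{align}
\end{prop}
\begin{proof}
Divide \eqref{mean} by $Z(x-1)$. If the edge carries one particle, both sides
become $p+q\lambda$. With no particle the claim is $1=p+q$, and with two it is
$\lambda=p+q\lambda^2$. Both are true.

The maximum $\bar h=\max\{h,\tilde h\}$ is a height function, and
$U=\bar Z-\tilde Z$. Since \eqref{update} is monotone, $U'\leq\bar Z'-\tilde Z'$.
Applying \eqref{mean} to $\bar Z$ and $\tilde Z$ gives \eqref{kato}.
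\end{proof}

Let $\E_*$ denote expectation over the coins, with the clocks held fixed.

\begin{prop}\label{max}
\textup{(a)} For ASEP on $\Z$ or on $[1;b]$, and all $x,y,t$,
\[
 \E_*Z_t(x)\leq Z_0(y)(1+\lambda^{x-y}).
\]
\textup{(b)} Let $\eta$ extend $\xi$, and let $U_t$ be either
$(Z^\eta_t-Z^\xi_t)^+$ or $(Z^\xi_t-Z^\eta_t)^+$. Let
$\phi(x)=\alpha+\beta\lambda^x$ with $\alpha,\beta\geq0$. If
$\E_*U_t(x)\leq\phi(x)$ holds at all times for $x\in\{0,b\}$, then it holds at all
times for all $x\in[0;b]$.
\end{prop}
\begin{proof}
Both bounds have the form $\phi(x)=\alpha+\beta\lambda^x$, and such a function
satisfies $\phi(x)=p\phi(x-1)+q\phi(x+1)$. They hold at time $0$, because
$h_0(x)-h_0(y)\leq(x-y)^+$ and $U_0=0$. By Proposition \ref{step}, a bound that
holds at $x\pm1$ just before a ring at $x$ holds at $x$ just after it. In (b) this
applies for $x\in[1;b-1]$, where both processes are updated, and the two endpoints
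are covered by the assumption.
\end{proof}

Start the segment from $\mathbf 1_{[m+1;b]}$, take $y=m$ in (a), average over the
clocks and let $t\to\infty$. This gives the equilibrium bound
\begin{equation}\label{eq}
 \E_\pi Z(x)\leq1+\lambda^{x-m},\qquad x\in[0;b].
\end{equation}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main} assuming Theorem \ref{comparison}]
Let \eqref{particles} and \eqref{holes} hold for one pair $\kappa\leq\delta$. Let
$\ell$ be the rounded value of $N^\delta$ and let $r=\lceil N^\kappa\rceil$, so
that $r\leq2\ell$. The assumptions say that, at time $t=\g$, each of the events
$A_{\pm\ell},B_{\pm\ell}$ has probability tending to $F(c)$. Thus \eqref{lower}
gives
\[
 \liminf_{N\to\infty}d_{\xi^N}(\g)\geq1-F(c).
\]
By \eqref{ABh}, on $A_\ell$ we have
$h^\eta_t(m+r-1)\leq2r-1-\ell\leq r-1+\ell$. So both $A_\ell$ and $B_\ell$ are
contained in $B_{-\ell}$, and
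\[
 \Pb(A_\ell\cap B_\ell)\geq\Pb(A_\ell)+\Pb(B_\ell)-\Pb(B_{-\ell})
 \longrightarrow F(c).
\]
Use this with $c-\varepsilon$ in place of $c$. Since $r=o(N^{1/3})$, we have
$g(\xi^N,c-\varepsilon)+Cr\leq\g$ for large $N$, and \eqref{upper} yields
\[
 \limsup_{N\to\infty}d_{\xi^N}(\g)\leq1-F(c-\varepsilon).
\]
Let $\varepsilon\downarrow0$ and use the continuity of $F$.
\end{proof}

\section{Proof of the lower bound}\label{seclower}

From here until Section \ref{sectasep} we assume $p<1$. The next statement implies
\eqref{lower}.

\begin{prop}\label{lowerprop}
We have $d_\xi(t)\geq1-\Pb(A_{-\ell})-6\lambda^{-\ell}/(\lambda-1)$.
\end{prop}
\begin{proof}
Let $U_t=(Z^\eta_t-Z^\xi_t)^+\leq Z^\eta_t$. Proposition \ref{max}(a) with $x=y$
gives $\E_*U_t(0)\leq2$ and $\E_*U_t(b)\leq2\lambda^k=2\lambda^{b-m}$. So part (b)
applies with $\phi(x)=2+2\lambda^{x-m}$, and $\E U_t(m)\leq4$. Markov's inequality
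and \eqref{eq} now give
\[
 \Pb\big(h^\xi_t(m)\leq\ell<h^\eta_t(m)\big)\leq
 \frac{4}{\lambda^{\ell+1}-\lambda^{\ell}},
 \qquad
 \pi\big(h(m)>\ell\big)\leq\frac{2}{\lambda^{\ell+1}}.
\]
Outside $A_{-\ell}$ we have $h^\eta_t(m)\geq h^\eta_t(m-r)>\ell$. The claim follows
by taking $S=\{h(m)>\ell\}$ in the definition of $d_\xi(t)$.
\end{proof}

\section{A bound on overtaking particles}\label{secovertake}

Let $\hat\eta$ be the extension of $\xi$ obtained from $\eta$ by deleting all
particles on sites $x\leq0$. Then $h^{\hat\eta}_t(x)$ counts the particles of
$\hat\eta_t$ in $(-\infty,x]$, so $Z^{\hat\eta}_t\geq1$. We show that the leftmost
particle of $\hat\eta_t$ is unlikely to lag behind $X_{k+\ell}(t)$.

\begin{prop}\label{overtake}
For all $x\in\Z$ and $t\geq0$,
\[
 \Pb\big(h^\eta_t(x)\leq-\ell,\ h^{\hat\eta}_t(x)\geq1\big)
 \leq\frac{\lambda^{-\ell}}{\lambda-1}.
\]
\end{prop}
\begin{proof}
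Attach two independent coins to each ring. Both processes use the first coin if the
edge carries exactly one particle of $\eta$, and the second coin otherwise. The
choice depends only on the past, so the joint law of the processes is unchanged.
Let $\FF$ be generated by the clocks and the first coins. The second coins are
independent of $\FF$, and $h^\eta$ is $\FF$-measurable. We claim that
\[
 v_t(x):=\E\big[Z^{\hat\eta}_t(x)\,\big|\,\FF\big]-Z^\eta_t(x)\leq1
 \qquad\text{for all }x,t.
\]
This holds at time $0$, where $Z^{\hat\eta}_0=\max\{Z^\eta_0,1\}$. Consider a ring
at $x$.

If the first coin is used, each process has at most one particle on the edge,
because $\hat\eta_t\leq\eta_t$ sitewise. By \eqref{update}, both heights at $x$
then copy their value at $x-1$ on heads, and their value at $x+1$ on tails. The
coin is $\FF$-measurable, so $v(x)$ becomes $v(x-1)$ or $v(x+1)$.

If the second coin is used, \eqref{mean} applies to both processes conditionally on
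$\FF$, so $v(x)$ becomes $pv(x-1)+qv(x+1)$.

In both cases the bound $v\leq1$ persists, which proves the claim. On the
$\FF$-measurable event $\{h^\eta_t(x)\leq-\ell\}$, the nonnegative variable
$Z^{\hat\eta}_t(x)-1$ thus has conditional mean at most $\lambda^{-\ell}$. It is at
least $\lambda-1$ when $h^{\hat\eta}_t(x)\geq1$, and Markov's inequality concludes
the proof.
\end{proof}

\section{Upper bound}\label{secupper}

Let $G$ be the set of configurations $\sigma$ on $[1;b]$ with $k$ particles such
that $\LL(\sigma)>m-r$ and $\RR(\sigma)\leq m+r$. We need to know that $\xi_t$ is
likely to be in $G$ on $A_\ell\cap B_\ell$, and that two processes started in $G$
soon meet.

\begin{prop}\label{confine}
We have
\[
 \Pb\big(A_\ell\cap B_\ell\cap\{\xi_t\notin G\}\big)\leq
 \frac{2(\lambda^{-\ell}+\lambda^{-r})}{\lambda-1},
 \qquad
 \pi(G^c)\leq\frac{2\lambda^{-r}}{\lambda-1}.
\]
\end{prop}

\begin{prop}\label{relax}
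Let $\gamma=1-2\sqrt{pq}>0$. For $\sigma,\tilde\sigma\in G$ and $s\geq0$,
\[
 \Pb(\sigma_s\neq\tilde\sigma_s)\leq\frac{2r\lambda^{2r}e^{-\gamma s}}{\lambda-1}.
\]
\end{prop}

\begin{proof}[Proof of \eqref{upper} assuming Propositions \ref{confine} and
\ref{relax}]
Couple $\xi_t$ with a stationary process. The coupling inequality and the Markov
property at time $t$ give
\begin{align*}
 d_\xi(t+s)&\leq\Pb(\xi_t\notin G)+\pi(G^c)
 +\max_{\sigma,\tilde\sigma\in G}\Pb(\sigma_s\neq\tilde\sigma_s)\\
 &\leq1-\Pb(A_\ell\cap B_\ell)
 +\frac{2\lambda^{-\ell}+4\lambda^{-r}+2r\lambda^{2r}e^{-\gamma s}}{\lambda-1}.
\end{align*}
Take $s=Cr$ with $C$ large in terms of $p$.
\end{proof}

\subsection{Proof of Propositions \ref{confine} and \ref{relax}}

\begin{proof}[Proof of Proposition \ref{confine}]
It is enough to show that
\begin{equation}\label{left}
 \Pb\big(A_\ell\cap\{\LL(\xi_t)\leq m-r\}\big)\leq
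 \frac{\lambda^{-\ell}+\lambda^{-r}}{\lambda-1},
 \qquad
 \pi(\LL\leq m-r)\leq\frac{\lambda^{-r}}{\lambda-1}.
\end{equation}
Indeed, reflecting $x\mapsto b+1-x$ and exchanging particles with holes preserves
the dynamics and swaps $k$ with $m$. It turns $\{\LL\leq m-r\}$ into
$\{\RR>m+r\}$, and $A_\ell$ into $\{H_{m+\ell}(t)\leq m+r\}\supseteq B_\ell$.

We may assume $m-r\geq1$, since otherwise the events in \eqref{left} are empty.
Then $\LL\leq m-r$ means $h(m-r)\geq1$. The second bound is Markov's inequality for
$Z(m-r)-1\geq0$, by \eqref{eq}.

For the first, let $U_t=(Z^\xi_t-Z^{\hat\eta}_t)^+$. We have $U_t(0)=0$ because
$Z^{\hat\eta}_t\geq1$, and $U_t(b)\leq Z^\xi_t(b)=\lambda^{b-m}$. Proposition
\ref{max}(b) gives $\E U_t(x)\leq\lambda^{x-m}$, and hence
\[
 \Pb\big(h^{\hat\eta}_t(m-r)=0,\ h^\xi_t(m-r)\geq1\big)
 \leq\frac{\lambda^{-r}}{\lambda-1}.
\]
Add to this the bound of Proposition \ref{overtake} at $x=m-r$, and recall that
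$A_\ell=\{h^\eta_t(m-r)\leq-\ell\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{relax}]
Put
\[
 V_s=|Z^\sigma_s-Z^{\tilde\sigma}_s|,\qquad
 \Phi_s=\sum_{x=1}^{b-1}\lambda^{(m-x)/2}V_s(x).
\]
The function $V_s$ vanishes at $0$ and $b$. Being a sum of two positive parts, it
satisfies \eqref{kato}. Each edge rings at rate $1$, so shifting the index of
summation gives
\[
 \frac{d}{ds}\E\Phi_s\leq\big(p\lambda^{-1/2}+q\lambda^{1/2}-1\big)\E\Phi_s
 =-\gamma\,\E\Phi_s.
\]
A configuration in $G$ has $h(x)=(x-m)^+$ for $|x-m|\geq r$, and $h(x)\leq r$ for
$|x-m|<r$. Hence $\Phi_0\leq2r\lambda^{2r}$. Every configuration has
$h(x)\geq(x-m)^+$, since there are only $m$ holes. Hence each nonzero term of
$\Phi_s$ is at least $\lambda-1$. Now apply Markov's inequality.
\end{proof}

\subsection{The totally asymmetric case}\label{sectasep}

It remains to prove Theorem \ref{comparison} for $p=1$. Fix $\xi,\eta,t,\ell,r$ and
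let $p\uparrow1$. Given the clocks, $\xi_t$ and the events \eqref{AB} depend on
finitely many coins, so their joint law is continuous in $p$. By \eqref{eq} at
$x=m$, the law $\pi$ tends to the point mass at $\mathbf 1_{[m+1;b]}$, which is the
invariant law for $p=1$. Thus Propositions \ref{lowerprop} and \ref{confine} hold
for $p=1$ with error terms equal to zero.

In Proposition \ref{relax}, use $Z=16^h$. By \eqref{update},
$Z'(x)=\max\{Z(x-1),Z(x+1)/16\}$, so $V'(x)\leq V(x-1)+V(x+1)/16$. The same proof
then works with $\lambda=16$ and $\gamma=1-\frac14-\frac4{16}=\frac12$, and
\eqref{upper} follows as before. This completes the proofs of Theorems
\ref{comparison} and \ref{main}.

\appendix
\section{A single pair of exponents with $\delta<\kappa$}\label{app}

Suppose that \eqref{particles} and \eqref{holes} are known only for one pair
$\delta<\kappa$. Theorem \ref{comparison} and a union bound still place all limit
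points of $d_{\xi^N}(\g)$ between $1-F(c)$ and $2(1-F(c))$. So there is cutoff with
window $N^{1/3}$. The profile, however, can differ from $1-F$. The mechanism is the
independence of the two sides of a shock, as in \cite{FN15}.

\begin{prop}
Let $p=1$ and $0<\delta<\kappa<1/3$. There are configurations $\xi^N$, extensions
and numbers $D(\xi^N)>0$ such that \eqref{particles} and \eqref{holes} hold for
this pair with the Tracy--Widom law $F=F_{\GUE}$, while
\[
 \liminf_{N\to\infty}d_{\xi^N}(\g)\geq1-F(c)^2>1-F(c),\qquad c\in\R.
\]
\end{prop}
\begin{proof}
Put independent exponential weights of mean $1$ on $\Z^2$. Let $L(u,z)$ be the
largest weight of an up-right path from $u$ to $z$, or $0$ if there is none. We use
the following consequence of \cite[Proposition 1.4]{J00} and
\cite[Theorem 1.4]{RRV11}. If the rectangle with corners $u,z$ has sides of $M$ and
$n$ sites, with $n\to\infty$ and $n=o(M)$, then
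\begin{equation}\label{TW}
 \frac{L(u,z)-\mu(M,n)}{M^{1/2}n^{-1/6}}\Longrightarrow F_{\GUE},
 \qquad\mu(M,n)=(\sqrt M+\sqrt n)^2.
\end{equation}
Fix $a\in(\delta,\kappa)$ and take $n=\lfloor N^{3a}\rfloor$ and
$M=\lfloor N^{2/3+a}\rfloor$, so that $M^{1/2}n^{-1/6}\sim N^{1/3}$. As before,
$\ell$ is the rounded value of $N^\delta$ and $r=\lceil N^\kappa\rceil$. Changing
$M$ by $O(r)$ and $n$ by $O(\ell)$ changes $\mu$ by $o(N^{1/3})$. For fixed $K$,
lowering $n$ by $KN^a$ lowers $\mu$ by $(K+o(1))N^{1/3}$.

Let $\xi^N$ be the word $1^n0^{M-n}1^{M-n}0^n$, so that $k=m=M$. Extend it by
particles on the left and holes on the right, and set $D(\xi^N)=\mu(M,n)/N$. In the
usual last passage representation, particle $i$ and hole $i'$ swap at time
\[
 T(z)=\max\{L(u,z),L(v,z)\},\qquad z=(i,i'),
\]
where $u=(M-n+1,1)$ and $v=(1,M-n+1)$. Therefore
\[
 A_j=\{T(M+j,M+j-r)\leq t\},\qquad B_j=\{T(M+j-r+1,M+j)\leq t\},
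\]
and $d_{\xi^N}(t)=\Pb(T(M,M)>t)$.

For $A_j$ with $|j|\leq\ell$, the rectangle from $u$ has sides $M+O(r)$ and
$n+O(\ell)$. The rectangle from $v$ is empty or has short side $n+j-r$, which is
eventually below $n-KN^a$ for every $K$. By \eqref{TW} and monotonicity, its
passage time exceeds $t=\g$ with vanishing probability, and $\Pb(A_j)\to F(c)$. The
same argument with $u$ and $v$ exchanged gives $\Pb(B_j)\to F(c)$.

Finally let $z=(M,M)$ and $w=\lfloor n^2/M\rfloor+\ell$. Then $L(u,z)\geq L_1+L_2$,
where
\[
 L_1=L\big(u,(M-w,M-n)\big),\qquad L_2=L\big((M-w+1,M-n+1),z\big).
\]
Since $\mu$ is homogeneous and increasing, the two centerings satisfy
\[
 \mu(M-n,n-w)+\mu(n,w)\geq\mu(M,n)-o(N^{1/3}).
\]
By \eqref{TW}, $L_2$ fluctuates on the scale
$n^{1/2}w^{-1/6}\leq(nM)^{1/6}=o(N^{1/3})$. The variables $L_1$ and $L(v,z)$ use
disjoint weights, and each has $F_{\GUE}$ fluctuations on the scale $N^{1/3}$.
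Hence $\limsup_N\Pb(T(z)\leq\g)\leq F(c)^2$.
\end{proof}

In this example $D(\xi^N)\to0$. This is allowed by \eqref{g}, although the proofs
in \cite{HN25} treat $\g$ as being of order $N$. We do not decide whether a single
pair $\delta<\kappa$ suffices under an extra assumption such as
$\inf_ND(\xi^N)>0$. The argument of \cite{HN25}, which uses $\delta=\kappa$, does
not cover that variant either.

\end{document}
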